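\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{nthm}{Theorem}
\newtheorem*{nprop}{Proposition}
\newtheorem*{nlem}{Lemma}
\newtheorem*{ncor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Lv}{\Lambda^{\vee}}
\newcommand{\lv}{\lambda^{\vee}}
\newcommand{\mv}{\mu^{\vee}}
\newcommand{\nv}{\nu^{\vee}}
\newcommand{\xv}{\xi^{\vee}}
\newcommand{\bv}{\beta^{\vee}}
\newcommand{\av}{a^{\vee}}
\newcommand{\aw}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
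\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Iwahori-Hecke algebras via the constant term]{Iwahori-Hecke Algebras for $p$-adic Loop Groups via the Constant Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman, Kazhdan and Patnaik attached an Iwahori-Hecke algebra to an untwisted affine Kac-Moody group over a non-archimedean local field. They identified it with the positive part of a double affine Hecke algebra, and they obtained an affine version of Macdonald's formula. We give short proofs of both theorems. The isomorphism is the constant term map, and one computation in $SL_2$ shows that it is multiplicative. No finiteness theorem is assumed: the finiteness of convolution and of the spherical function are consequences of the argument.
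\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\K$ is a non-archimedean local field, $\OO$ is its valuation ring, $\pi$ is a uniformizer, and $q$ is the number of elements of $\kk=\OO/\pi\OO$. Group functors appear in boldface and their groups of $\K$-points in ordinary type. We write $\one_Y$ for the characteristic function of a set $Y$.

\subsection{Finite Dimensional Case}

Let $\bG_o$ be a split, simple, simply connected group. Bernstein's presentation (see \cite{lus}) builds the Iwahori-Hecke algebra of $G_o$ from the coweight lattice and the Hecke algebra of the Weyl group. Macdonald's formula \cite{mac71} computes the Satake transform of a double coset of $\bG_o(\OO)$. Haines, Kottwitz and Prasad \cite{hkp}, following Bernstein and Casselman \cite{cas}, derive both from intertwining operators on the universal unramified principal series.

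Two facts make this work. Convolution is defined because $G_o$ is locally compact. Moreover the principal series is free of rank one over the Hecke algebra, so every translation comes from an element of the algebra. Both facts fail for loop groups.

\subsection{The Affine Case}

\subsubsection{Notations on loop groups}\label{intro-not}
Let $\bG$ be the untwisted affine Kac-Moody group attached to $\bG_o$; details are recalled in \S\ref{sec-not}. We do not require $\bG_o$ to be simply laced. Let $W$ be the Weyl group of $\bG$, let $\Lv$ be its cocharacter lattice, and let $\Lv_+$ be the dominant cone. The Tits cone is $X=W\Lv_+$, and we put
\[
\aw=\{\pi^{\mv}w \mid \mv\in\Lv,\ w\in W\},\qquad \aw_X=\{\pi^{\mv}w\mid \mv\in X,\ w\in W\}.
\]
Let $K$ be the group of $\OO$-points, $I\subset K$ the Iwahori subgroup, and $U\subset G$ the positive unipotent subgroup. The valuation of the loop rotation is a homomorphism $|\eta|:G\to\ZZ$. The semigroup $G_+$ is generated by $K$, the central $\K^*$, and the elements with $|\eta|>0$.

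\subsubsection{The Iwahori-Hecke algebra}\label{thm-iw}
Let $H(G_+,I)$ be the space of $I$-bi-invariant complex functions supported on finitely many double cosets in $G_+$, and put $T_x=\one_{IxI}$. Convolution is given by
\begin{equation}\label{conv}
(f_1\star f_2)(g)=\sum_{h\in G/I}f_1(h)f_2(h^{-1}g).
\end{equation}
Thus $T_x\star T_y$ counts the points in the fibers of $IxI\times_I IyI\to G$.

Let $H_W$ be the Hecke algebra of $W$, with basis $T_w$. For a simple root $a$ with reflection $s_a$, its generator $T_a=T_{s_a}$ satisfies $(T_a+1)(T_a-q)=0$. Let $\HH$ be generated by $H_W$ and the group algebra $\CC[\Lv]$, subject to the relations
\begin{equation}\label{bern}
T_a\,e^{\mv}-e^{s_a\mv}\,T_a=(q-1)\,\frac{e^{\mv}-e^{s_a\mv}}{1-e^{-\av}}.
\end{equation}
Let $\HH_+\subset\HH$ be the span of the $e^{\mv}T_w$ with $\mv\in X$ and $w\in W$. This is the algebra of \cite[\S5.1]{bkp}, where $e^{\mv}$ is written $\Theta_{\mv}$. The first main result of that paper is as follows.

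\begin{nthm}[\cite{bkp}]
The $T_x$ with $x\in\aw_X$ form a basis of $H(G_+,I)$. Each product $T_x\star T_y$ is finite-valued and lies in $H(G_+,I)$, which is thereby an associative unital algebra. There is an isomorphism of algebras
\[
\Phi:H(G_+,I)\longrightarrow\HH_+
\]
with $\Phi(T_w)=T_w$ for $w\in W$ and $\Phi(T_{\pi^{\lv}})=q^{\la\rho,\lv\ra}e^{\lv}$ for $\lv\in\Lv_+$.
\end{nthm}

\subsubsection{Affine Macdonald formula}\label{thm-mac}
For $\lv\in\Lv_+$, the Satake transform of $h_{\lv}=\one_{K\pi^{\lv}K}$ is
\begin{equation}\label{satake}
S(h_{\lv})=\sum_{\mv\in\Lv}\big|K\backslash(K\pi^{\mv}U\cap K\pi^{\lv}K)\big|\;q^{\la\rho,\mv\ra}e^{\mv}.
\end{equation}
Let $t$ be an indeterminate (the $v^2$ of \cite{bkp}). Let $\cQ$ be the ring of formal power series over $\ZZ$ in $t$ and the $e^{-\av}$, with $a$ simple. For a coroot $\bv$ of either sign, of multiplicity $m(\bv)$, and for $w\in W$, we expand in $\cQ$ the expressions
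\[
\sfc(\bv)=\frac{1-te^{-\bv}}{1-e^{-\bv}},\qquad \Delta^w=\prod_{\bv>0}\sfc(w\bv)^{m(\bv)}.
\]
Put $Y(t)=\sum_{w\in Y}t^{\ell(w)}$ for $Y\subset W$, let $W_{\lv}$ be the stabilizer of $\lv$, and set
\[
H_{\lv}=\frac{t^{-\la\rho,\lv\ra}}{W_{\lv}(t)}\sum_{w\in W}\Delta^w e^{w\lv}.
\]
The second main result of \cite{bkp} is the following.

\begin{nthm}[\cite{bkp}]
Let $\lv\in\Lv_+$. The coefficient of each $e^{\mv}$ in $t^{\la\rho,\lv\ra}H_{\lv}/H_0$ lies in $\ZZ[t]$ and vanishes unless $\mv\le\lv$. The cardinalities in \eqref{satake} are finite, and the value of $H_{\lv}/H_0$ at $t=q^{-1}$ is $S(h_{\lv})$.
\end{nthm}

\subsection{Earlier Proofs and the Present One}

\subsubsection{Earlier proofs}
In \cite{bkp}, convolution is first shown to be finite by means of the Gindikin-Karpelevich finiteness theorem of \cite{bgkp}. The Bernstein elements are then built by a double induction and shown not to depend on the choices made. Macdonald's formula requires in addition a second Iwahori subgroup and Cherednik's identity between two infinite symmetrizers \cite{cm}.

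Bardy-Panse, Gaussent and Rousseau \cite{bgr16,bgr19} proved both theorems for all almost split Kac-Moody groups, a larger class than ours. They use masures and Hecke paths \cite{gr08,gr14}, and again Cherednik's identity. Muthiah \cite{mut} developed the double coset basis, taking the existence of the algebra from \cite{bkp}. Ali \cite{ali} gave algebraic proofs of the finiteness theorems. H\'ebert and Muthiah \cite{hm} have announced another approach to Macdonald's formula, through a completed Iwahori-Hecke algebra.

\subsubsection{The argument}
We let functions take values in $[0,\infty]$, so that convolution is defined and associative from the start. We then study the constant term
\[
\Phi(f)(g)=\sum_{u\in (U\cap K)\backslash U}f(ug).
\]
The finitely supported functions on $U\backslash G/I$ form a copy of $\HH$. A rank one identity shows that $\Phi(T_a\star f)=T_a\Phi(f)$ whenever $\Phi(f)$ lies in this copy. It follows formally that $\Phi$ is multiplicative. Since $f\le\Phi(f)$, the convolution is then finite. The Bernstein elements need no construction, as they are the preimages of the $e^{\mv}$.

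The same identity writes $S(h_{\lv})$ as a sum of Demazure-Lusztig operators applied to $e^{\lv}$. A length estimate shows that this sum converges. We evaluate it by applying $\sum_w\Delta^w w$ to it, which takes the place of Cherednik's identity.

The proofs occupy \S\ref{sec-iw} and \S\ref{sec-sph}. So that nothing is hidden, \S\ref{sec-str} and the appendix also prove the decompositions of $K$, $G$ and $G_+$ that we need. We quote only the standard facts listed in \S\ref{sec-not}.

\subsubsection{Sources}
Several ingredients are borrowed. The principal series, the rank one integral, and its use to detect the relation \eqref{bern} come from \cite{hkp}. The triangularity argument, the recursion giving surjectivity, and the splitting of $S(h_{\lv})$ into Iwahori pieces are adapted from \cite{bkp}; the last idea goes back to \cite{cas}. Proposition \ref{estimate} is a quantitative relative of \cite[Lemma 2.19]{cm}, and a similar length bound appears in \cite{bgkp}. The rank one identities of \S\ref{symm} are classical \cite[\S5.5]{mac03}, and the convergence of $\sum_w\Delta^w$ is known from \cite{macf,vis}.

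In \S\ref{sec-str}, the treatment of one simple root at a time follows \cite{bt,gr08}, and the use of highest weight vectors follows \cite{gar95,bgkp}. The plan of the appendix is Garland's \cite{gar95}, as simplified in \cite{bkp}. What we believe to be new is the derivation of finiteness and of the isomorphism together from Proposition \ref{key} and positivity, and the resulting short route to Macdonald's formula.

\section{Basic Notations on Groups and Algebras}\label{sec-not}

\subsection{Root Data}

\subsubsection{}\label{roots}
Our reference is \cite{kac}. Let $Q^\vee$ be the affine coroot lattice, $\dd$ the degree derivation, $\Lv=Q^\vee\oplus\ZZ\dd$, and $\Lambda$ the dual lattice. Let $\delta$ and $\cc$ be the minimal positive imaginary root and coroot, and let $\rho$ be the sum of the fundamental weights. The stabilizer of $\rho$ in $W$ is trivial. The letter $a$ always denotes a simple root and $b$ a real root.

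We write $\le$ for the dominance order on $\Lambda$ and on $\Lv$, and $\hgt\bv=\la\rho,\bv\ra$ for $\bv\in Q^\vee$. Testing against $\pm\delta$ and the fundamental weights shows that $\mv\le\nv$ if and only if $\la\omega,\nv-\mv\ra\ge0$ for every dominant $\omega\in\Lambda$. The \emph{level} of $\mv$ is $\la\delta,\mv\ra$. The Tits cone consists of $\ZZ\cc$ and all elements of positive level.

\subsubsection{Weyl group}\label{weyl}
We use the following elementary facts, in which $\lv\in\Lv_+$.
\begin{enumerate}
\item[(W1)] The group $W_{\lv}$ is generated by simple reflections. If $W^{\lv}$ is the set of shortest representatives of $W/W_{\lv}$, then $W=W^{\lv}W_{\lv}$ with unique factorization and additive lengths.
\item[(W2)] If $s_n\cdots s_1$ is a reduced word for $w\in W^{\lv}$, then $\lv>s_1\lv>s_2s_1\lv>\dots>w\lv$. In particular $\ell(w)\le\hgt(\lv-w\lv)$.
\item[(W3)] Let $b>0$, with reflection $s_b$. If $\tau b<0$ then $\ell(\tau s_b)<\ell(\tau)$. Moreover $\ell(s_b)\le2\hgt b^\vee$, since the height of a non-simple $b^\vee$ can be lowered by a simple reflection.
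\item[(W4)] The set $\Omega_{\lv}=\{\mv\mid w\mv\le\lv\text{ for all }w\in W\}$ is $W$-stable and contains $\lv$. If it contains $\mv$, it contains the whole $\av$-string from $\mv$ to $s_a\mv$.
\end{enumerate}

\subsection{Hecke Algebras}

\subsubsection{}\label{pbw}
For any value $q\in\CC^*$, the elements $e^{\mv}T_w$ form a basis of $\HH$. This is a purely algebraic fact; see \cite[\S3]{lus}, and \cite{gg} or \cite[Theorem 6.2]{bgr16} for Kac-Moody root data. The algebra $\HH$ is graded by level and $e^{\cc}$ is central, so $\HH_+$ is a subalgebra.

\subsubsection{The polynomial representation}\label{poly}
Inducing the character $T_a\mapsto q$ of $H_W$ makes $\CC[\Lv]$ an $\HH$-module. By \eqref{bern}, the element $T_a^{-1}=q^{-1}T_a+q^{-1}-1$ acts on it as the specialization at $t=q^{-1}$ of the Demazure-Lusztig operator
\begin{equation}\label{DL}
D_a=\sfc(-\av)\,[s_a]+\sfb(\av),\qquad \sfb(\bv)=\frac{t-1}{1-e^{\bv}}.
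\end{equation}
Here $[w]$ denotes the action of $w$. The operator $D_a$ preserves $\ZZ[t][\Lv]$, and $D_ae^{\mv}$ is supported on the string from $\mv$ to $s_a\mv$. Since $q$ is arbitrary in \S\ref{pbw}, the $D_a$ satisfy the braid relations. We may therefore define $D_w$ as the product along a reduced word for $w$. We also have
\begin{equation}\label{DL2}
(1+D_a)D_a=t(1+D_a),\qquad (1+D_a)\phi=\sfc(\av)\phi+s_a\big(\sfc(\av)\phi\big).
\end{equation}
If $s_a\mv=\mv$, then $D_ae^{\mv}=te^{\mv}$.

\subsection{Loop Groups}\label{groups}

We take for $\bG$ the functor of Tits \cite{tits}. For a ring $R$, the group $\bG(R)$ is generated by $\bA(R)=\operatorname{Hom}(\Lambda,R^*)$ and elements $x_b(r)$ with $r\in R$. Its defining relations are universal formulas whose parameters run over $R$, $R^*$ and $\bA(R)$. Put $\dot s_a=x_a(1)x_{-a}(-1)x_a(1)$. The Chevalley involution $\theta$ inverts $\bA$ and sends $x_b(r)$ to $x_{-b}(\pm r)$.

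Over a field, let $U$ and $U^-$ be generated by the positive and the negative root groups $U_b$. Let $B=AU$, and let $N$ be generated by $A$ and the $\dot s_a$. The following facts are standard \cite{tits,rem,mar,gar78}. The first three hold over any field, and we use them over $\K$ and $\kk$.
\begin{enumerate}
\item[(G1)] The pair $(B,N)$ is a Tits system with Weyl group $W$. We have $G=\bigsqcup_w UwB=\bigsqcup_w U^-wB$ and $U^-\cap B=1$. Also $Bs_aB=\bigsqcup_r B\dot s_ax_a(r)$. Over $\kk$, the characteristic functions of the sets $BwB$ multiply as the $T_w\in H_W$ do \cite{iwa}.
\item[(G2)] We have $U=U_a\ltimes U^a$, where $U^a=U\cap\dot s_aU\dot s_a^{-1}$ is normalized by $A$, $U_a$ and $U_{-a}$.
\item[(G3)] The maps $x_{\pm a}$ extend to a homomorphism from $SL_2$. Hence, for $r\ne0$,
\begin{align}
x_a(r)\,\dot s_a&=x_{-a}(r^{-1})\,(-r)^{\av}\,x_a(-r^{-1}),\label{sl2a}\\
\dot s_a\,x_a(r)&=x_{-a}(-r)\,\dot s_a=x_a(-r^{-1})\,(-r)^{-\av}\,x_{-a}(r^{-1}).\label{sl2b}
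\end{align}
\item[(G4)] For dominant $\omega\in\Lambda$, the integrable module of highest weight $\omega$ has a $\ZZ$-form $V^\omega_\ZZ$, graded by weights, with highest component $\ZZ v_\omega$. The group $\bG(R)$ acts on $V_R^\omega=V^\omega_\ZZ\otimes R$, functorially in $R$. The torus acts through the weights, and $x_b(r)$ acts as $\sum_{n\ge0}r^nE_b^{(n)}$, where $E_b^{(n)}$ preserves $V^\omega_\ZZ$ and adds $nb$ to weights.
\end{enumerate}
We abbreviate $V^\rho_R$ to $V_R$. Over a field, (G1) has two consequences: the stabilizer of the line through $v_\rho$ is $B$, and the $v_\rho$-coefficient of $gv_\rho$ is nonzero only if $g\in U^-B$.

\section{Basic Structure of $p$-adic Loop Groups}\label{sec-str}

\subsection{Subgroups of $K$}

\subsubsection{}\label{subgroups}
Let $K$, $I$ and $K_1$ be the images in $G$ of $\bG(\OO)$, of the preimage of $\bB(\kk)$, and of the kernel of $\bG(\OO)\to\bG(\kk)$. Put
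\[
A_\OO=\bA(\OO),\quad A_1=\ker(A_\OO\to\bA(\kk)),\quad U_\OO=K\cap U,\quad U_\pi^-=K_1\cap U^-.
\]
The group $K$ is generated by $A_\OO$ and the $x_{\pm a}(\OO)$. We identify $\aw$ with $N/A_\OO$. We use the same letter for an element of $\aw$ and a lift of it, always lifting $W$ into $K$.

The group $I$ is the stabilizer in $K$ of the line $\kk v_\rho\subset V_\kk$. Hence $U_\OO\subset I$ and $K/I=\bG(\kk)/\bB(\kk)$. By (G1),
\begin{equation}\label{bruhatK}
K=\bigsqcup_{w\in W}IwI,\qquad IwI=U_\OO wI,\qquad Is_aI=\bigsqcup_{r\in\OO/\pi\OO}I\dot s_ax_a(r),
\end{equation}
and the functions $T_w$ with $w\in W$ span a copy of $H_W$.

\begin{nlem}
We have $U_\OO=x_a(\OO)\ltimes(K\cap U^a)$ and $K_1\cap U=x_a(\pi\OO)\ltimes(K_1\cap U^a)$.
\end{nlem}

\begin{proof}
The vector $v=\dot s_av_\rho$ is fixed by $U^a$. So $x_a(r)n\,v=v\pm rv_\rho$ for $n\in U^a$. Now use that $K$ preserves $V_\OO$ and that $K_1$ acts trivially on $V_\kk$.
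\end{proof}

\subsubsection{Iwahori factorization}\label{factor}

\begin{nprop}
We have $I=U_\OO A_\OO U_\pi^-$.
\end{nprop}

\begin{proof}
Since $I=U_\OO A_\OO K_1$, it is enough to show that $K_1$ equals $Z=(K_1\cap U)A_1U_\pi^-$. Every defining relation of $\bG(\kk)$ lifts to $\bG(\OO)$. Therefore $K_1$ is generated by the $K$-conjugates of $A_1$ and of the $x_b(\pi\OO)$ with $b>0$.

By Lemma \ref{subgroups} and its image under $\theta$,
\[
Z=(K_1\cap U^a)\cdot\big(x_a(\pi\OO)\,A_1\,x_{-a}(\pi\OO)\big)\cdot(K_1\cap\theta U^a).
\]
The middle factor is $A_1$ times the image of $\ker(SL_2(\OO)\to SL_2(\kk))$. So all three factors are normalized by $A_\OO$ and $x_{\pm a}(\OO)$. As $a$ is arbitrary, $Z$ is stable under conjugation by $K$. It is also stable under left multiplication by $A_1$ and by $x_b(\pi\OO)$ for $b>0$, and hence by their conjugates. Since $1\in Z\subset K_1$, we get $Z=K_1$.
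\end{proof}

\subsection{Iwasawa Decomposition}

\subsubsection{An order on $\aw$}\label{order}
For $x=\pi^{\mv}w$ and $z=\pi^{\nv}w'$, write $x\preceq z$ if either $\mv<\nv$, or $\mv=\nv$ and $w^{-1}\rho\ge w'^{-1}\rho$. This is a partial order.

\begin{nlem}
If $z\in UU^-xK$, then $\mv\le\nv$. If $z\in UU^-xI$, then $x\preceq z$.
\end{nlem}

\begin{proof}
Write $uz=u^-xk$ with $u\in U$, $u^-\in U^-$ and $k\in K$. Invert and apply to $v_\omega$, to get
\[
x^{-1}(u^-)^{-1}v_\omega=\pi^{-\la\omega,\nv\ra}\,k\,w'^{-1}v_\omega.
\]
On the left, the component of weight $w^{-1}\omega$ is $\pi^{-\la\omega,\mv\ra}w^{-1}v_\omega$. So the component of that weight in the integral vector $kw'^{-1}v_\omega$ is $\pi^{\la\omega,\nv-\mv\ra}w^{-1}v_\omega$. Thus $\la\omega,\nv-\mv\ra\ge0$ for all dominant $\omega$, that is, $\mv\le\nv$.

If $\mv=\nv$, this component is nonzero modulo $\pi$. If also $k\in I$, then $k$ can only raise weights modulo $\pi$. Taking $\omega=\rho$ gives $w^{-1}\rho\ge w'^{-1}\rho$.
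\end{proof}

\subsubsection{}\label{iwasawa}

\begin{nprop}
We have $G=\bigsqcup_{z\in\aw}UzI=\bigsqcup_{\mv\in\Lv}U\pi^{\mv}K$. The sets $IxI$ with $x\in\aw$ are pairwise disjoint, and so are the sets $I\pi^{\mv}K$. If $IxI$ meets $UzI$, then $x\preceq z$.
\end{nprop}

\begin{proof}
Let $P_a=B\cup Bs_aB$. The element $\dot s_ax_a(r)$ lies in $K$ if $r\in\OO$, and in $BK$ otherwise, by \eqref{sl2b}. Hence $P_aBK=P_aK\subset BK$. The groups $P_a$ generate $G$, so $G=BK$. By \eqref{bruhatK}, $G$ is then the union of the $UzI$.

Let $C$ be $I$ or $K$. By Proposition \ref{factor}, both $UxC$ and $IxC$ lie in $UU^-xC$. The remaining claims now follow from Lemma \ref{order} and the antisymmetry of $\preceq$ and $\le$.
\end{proof}

\subsubsection{Integrality}\label{integral}

\begin{nlem}
If $u^-\in U^-\cap U\pi^{\xv}K$, then $\xv\ge0$. If $\xv=0$, then $u^-\in K$.
\end{nlem}

\begin{proof}
The first claim is a case of Lemma \ref{order}. If $\xv=0$, write $(u^-)^{-1}=ku$ with $k\in K$ and $u\in U$. The $v_\rho$-coefficient of $kv_\rho$ is $1$. So (G1) over $\kk$ gives $k\in(K\cap U^-)I$. Since $I=I^{-1}\subset U_\pi^-B$, we find $(u^-)^{-1}\in(K\cap U^-)B$. As $U^-\cap B=1$, it follows that $u^-\in K$.
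\end{proof}

\begin{ncor}
For $\lv\in\Lv_+$ we have $\pi^{-\lv}U_\pi^-\pi^{\lv}\subset I$ and $\pi^{\lv}U_\OO\pi^{-\lv}\subset U_\OO$.
\end{ncor}

\begin{proof}
An element $u^-\in U^-$ lies in $K$ as soon as $u^-v_\rho\in V_\OO$. Indeed, if $(u^-)^{-1}\in U\pi^{\xv}K$, then $u^-v_\rho\in\pi^{-\la\rho,\xv\ra}Kv_\rho$. Integrality forces $\la\rho,\xv\ra\le0$, and the Lemma gives $\xv=0$ and $u^-\in K$.

Replacing $u^-$ by $\pi^{-\lv}u^-\pi^{\lv}$ multiplies the component of weight $\rho-\beta$ in $u^-v_\rho$ by $\pi^{\la\beta,\lv\ra}\in\OO$. This conjugation therefore maps each of $I\cap U^-$ and $K\cap U^-$ into itself. The first fact gives the first inclusion. The second fact gives the second inclusion after applying $\theta$.
\end{proof}

\subsection{Cartan and Iwahori-Matsumoto Decompositions}

\subsubsection{}\label{imlem}
The next lemma is the usual rank one calculation of \cite{im}.

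\begin{nlem}
Let $z\in\aw$ and $r\in\OO$. If $r\in\pi\OO$ or $z^{-1}x_a(\OO)z\subset I$, then $\dot s_ax_a(r)z\in Is_azI$. Otherwise $\dot s_ax_a(r)z\in IzI$.
\end{nlem}

\begin{proof}
The first case is immediate, as $\dot s_ax_a(r)=x_{-a}(-r)\dot s_a$. For some $b$ and $n$ we have $z^{-1}x_{\pm a}(\OO)z=x_{\pm b}(\pi^{\pm n}\OO)$, and at least one of these two groups lies in $I$. So in the second case $z^{-1}x_{-a}(\OO)z\subset I$. Since $r$ is then a unit, \eqref{sl2b} gives $\dot s_ax_a(r)\in Ix_{-a}(r^{-1})$.
\end{proof}

Together with \eqref{bruhatK}, this gives $Is_aIzI\subset IzI\cup Is_azI$. Taking inverses gives the same on the right. The union of the $IxI$ over $x\in W\pi^{\lv}W$ is therefore $K$-bi-invariant, and so
\begin{equation}\label{KlK}
K\pi^{\lv}K=\bigsqcup_{x\in W\pi^{\lv}W}IxI=\bigsqcup_{\mv\in W\lv}I\pi^{\mv}K.
\end{equation}

\subsubsection{}\label{cartan}

\begin{nprop}[\cite{gar95,bk,bkp}]
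We have $G_+=\bigcup_{\lv\in\Lv_+}K\pi^{\lv}K=\bigsqcup_{x\in\aw_X}IxI$.
\end{nprop}

The second equality follows from \eqref{KlK} and Proposition \ref{iwasawa}. The first is proved in Appendix \ref{app}.

\section{Iwahori Theory}\label{sec-iw}

In this section $C$ stands for either $I$ or $K$. The case $C=K$ is needed only in \S\ref{sec-sph}.

\subsection{The Constant Term}

\subsubsection{}
Let $\cF_C$ be the set of functions $G\to[0,\infty]$ that are left $I$-invariant and right $C$-invariant. With the convention $0\cdot\infty=0$, formula \eqref{conv} makes sense for any $[0,\infty]$-valued $f_1$ and $f_2$ that are right and left $I$-invariant respectively. The product is associative, because sums of non-negative terms can be rearranged.

For $f\in\cF_C$, define a function on $U\backslash G/C$ by
\[
\Phi(f)=\one_{UI}\star f,\qquad\text{that is,}\qquad \Phi(f)(g)=\sum_{u\in U_\OO\backslash U}f(ug).
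\]
The term $u=1$ and associativity give
\begin{equation}\label{formal}
f\le\Phi(f),\qquad \Phi(f_1\star f_2)=\Phi(f_1)\star f_2.
\end{equation}
The lattice $\Lv$ acts on left $U$-invariant functions by
\[
(e^{\nv}\phi)(g)=q^{-\la\rho,\nv\ra}\phi(\pi^{-\nv}g),
\]
and this action commutes with convolution on the right.

\subsubsection{}\label{basic}

\begin{nlem}
If $z\in W$, or if $z=\pi^{\lv}$ with $\lv\in\Lv_+$, then $\Phi(\one_{IzC})=\one_{UzC}$.
\end{nlem}

\begin{proof}
We have $IzC=U_\OO zC$ and $U\cap zCz^{-1}\subset U_\OO$. For $z\in W$ this follows from \eqref{bruhatK}. For $z=\pi^{\lv}$ it follows from Proposition \ref{factor} and Corollary \ref{integral}. So $\Phi(\one_{IzC})$ is supported on $UzC$, and an element $u\in U$ satisfies $uz\in IzC$ exactly when $u\in U_\OO$.
\end{proof}

\subsubsection{The principal series}\label{module}
Let $M_C$ be the space of finitely supported complex functions on $U\backslash G/C$. Let $E_C$ be the left $H_W$-module spanned by the $\one_{IwC}$ with $w\in W$. Thus $E_I=H_W$, while $E_K=\CC\one_K$ with $T_a\star\one_K=q\one_K$. By Lemma \ref{basic},
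\[
\one_{U\pi^{\nv}wC}=q^{\la\rho,\nv\ra}e^{\nv}\Phi(\one_{IwC}).
\]
So Proposition \ref{iwasawa} shows that $e^{\nv}\otimes h\mapsto e^{\nv}\Phi(h)$ is a linear bijection
\[
\HH\otimes_{H_W}E_C\longrightarrow M_C.
\]
We use it to identify $M_I$ with $\HH$, and $M_K$ with the polynomial representation. By \eqref{bern}, the resulting action of $T_a$ on $M_C$ is
\begin{equation}\label{action}
T_a\cdot e^{\nv}\Phi(h)=e^{s_a\nv}\Phi(T_a\star h)+(q-1)\frac{e^{\nv}-e^{s_a\nv}}{1-e^{-\av}}\,\Phi(h),\qquad h\in E_C.
\end{equation}

Call $f\in\cF_C$ \emph{$\Phi$-finite} if $\Phi(f)\in M_C$, meaning that $\Phi(f)$ has finite values and finite support. A function in $\cF_C$ bounded above by a $\Phi$-finite one is again $\Phi$-finite.

\subsection{The Rank One Computation}

\subsubsection{}\label{key}

\begin{nprop}
If $f\in\cF_C$ is $\Phi$-finite and $w\in W$, then $T_w\star f$ is $\Phi$-finite, and $\Phi(T_w\star f)=T_w\cdot\Phi(f)$.
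\end{nprop}

\begin{proof}
It suffices to treat $w=s_a$. Give $\K$ the Haar measure for which $\OO$ has volume $1$. For a $[0,\infty]$-valued function $\phi$ on $U\backslash G/C$, define a function on $N$ by
\[
(J\phi)(z)=q\int_\K\phi(\dot s_ax_a(r)z)\,dr.
\]
The integrand is locally constant, since $z^{-1}x_a(r)z\in I$ for small $r$. Moving $\pi^{-\nv}$ past $\dot s_ax_a(r)$ and rescaling $r$ gives
\begin{equation}\label{Je}
J(e^{\nv}\phi)=e^{s_a\nv}J\phi.
\end{equation}

\emph{Step 1.} Put $\zeta=(q-1)\sum_{j\ge1}e^{j\av}$. We claim that for \emph{every} $f\in\cF_C$,
\begin{equation}\label{rankone}
J\Phi(f)=\Phi(T_a\star f)+\zeta\,\Phi(f)\qquad\text{on }N.
\end{equation}
Set
\[
F(g)=\sum_{n\in(K\cap U^a)\backslash U^a}f(ng).
\]
The groups $A_\OO$ and $x_{\pm a}(\OO)$ normalize both $U^a$ and $K\cap U^a$. So $f\mapsto F$ commutes with left translation by them. In particular $F$ is left invariant under $A_\OO$, $x_a(\OO)$ and $x_{-a}(\pi\OO)$. By \eqref{bruhatK},
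\begin{equation}\label{Ta}
(T_a\star f)(g)=\sum_{r\in\OO/\pi\OO}f(\dot s_ax_a(r)g).
\end{equation}
Lemma \ref{subgroups} now gives
\begin{align*}
\Phi(f)(g)&=\sum_{r\in\K/\OO}F(x_a(r)g)=\int_\K F(x_a(r)g)\,dr,\\
\Phi(T_a\star f)(g)&=q\int_\K F(\dot s_ax_a(r)g)\,dr.
\end{align*}
From the first line,
\[
J\Phi(f)(z)=q\sum_{r'\in\K/\OO}\ \int_\K F\big(x_a(r')\,\dot s_a\,x_a(r)z\big)\,dr.
\]
The class $r'=0$ contributes $\Phi(T_a\star f)(z)$. For $j\ge1$ there are $(q-1)q^{j-1}$ classes of valuation $-j$. For each of them, \eqref{sl2a} and the invariance of $F$ turn the integral into
\[
\int_\K F(\pi^{-j\av}x_a(r)z)\,dr=q^{-2j}\,\Phi(f)(\pi^{-j\av}z)=q^{-j}\big(e^{j\av}\Phi(f)\big)(z).
\]
Summing over all classes gives \eqref{rankone}.

\emph{Step 2.} Let $f$ be $\Phi$-finite. Then $\Phi(f)$ is a finite sum $\sum_ic_i\,e^{\nv_i}\Phi(h_i)$, with $c_i\ge0$ and each $h_i$ of the form $\one_{IwC}$. Apply $J$ to this equality. Using \eqref{Je}, and using \eqref{rankone} for $f$ and for each $h_i$, we obtain
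\[
\Phi(T_a\star f)+\zeta\,\Phi(f)=\sum_ic_i\,e^{s_a\nv_i}\big(\Phi(T_a\star h_i)+\zeta\,\Phi(h_i)\big).
\]
For $\phi\in M_C$, the series $\zeta\phi$ has only finitely many nonzero terms at each point. So the right side and $\zeta\Phi(f)$ are finite-valued, and we may subtract $\zeta\Phi(f)$ from both sides. Since
\[
\zeta\,(e^{s_a\nv}-e^{\nv})=(q-1)\frac{e^{\nv}-e^{s_a\nv}}{1-e^{-\av}},
\]
comparison with \eqref{action} gives $\Phi(T_a\star f)=T_a\cdot\Phi(f)$ on $N$. This suffices, because $G=UNI$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-iw}}

By Proposition \ref{cartan}, the $T_x$ with $x\in\aw_X$ form a basis of $H(G_+,I)$. By Lemma \ref{basic}, the functions $T_w$ and $T_{\pi^{\lv}}$ are $\Phi$-finite, and $\Phi$ takes on them the values stated in the theorem.

\subsubsection{Step 1: Multiplicativity}
Let $f_1,f_2\in\cF_I$ be $\Phi$-finite. Write $\Phi(f_1)$ as a finite sum $\sum c_{\nv,w}\,e^{\nv}\Phi(T_w)$, with $c_{\nv,w}\ge0$. By \eqref{formal} and Proposition \ref{key},
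\begin{equation}\label{mult}
\begin{split}
\Phi(f_1\star f_2)&=\sum c_{\nv,w}\,e^{\nv}\Phi(T_w\star f_2)\\
&=\sum c_{\nv,w}\,e^{\nv}T_w\,\Phi(f_2)=\Phi(f_1)\,\Phi(f_2).
\end{split}
\end{equation}
The last product is taken in $\HH$. In particular $f_1\star f_2$ is $\Phi$-finite.

\subsubsection{Step 2: Finiteness}
Every $x\in\aw_X$ has the form $w\pi^{\lv}w'$ with $\lv\in\Lv_+$. Then $T_x\le T_w\star T_{\pi^{\lv}}\star T_{w'}$, and so \eqref{mult} gives an inequality of functions
\[
0\le\Phi(T_x)\le q^{\la\rho,\lv\ra}\,T_we^{\lv}T_{w'}.
\]
The right side lies in $\HH_+$, which is the subspace of $M_I$ spanned by the $\one_{UzI}$ with $z\in\aw_X$. Hence $T_x$ is $\Phi$-finite and $\Phi(T_x)\in\HH_+$.

For $x,y\in\aw_X$, the function $T_x\star T_y$ is supported on the semigroup $G_+$. It therefore equals $\sum_{z\in\aw_X}m_zT_z$ with $m_z\in\ZZ_{\ge0}\cup\{\infty\}$. By \eqref{formal} and \eqref{mult},
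\[
m_z=(T_x\star T_y)(z)\le\big(\Phi(T_x)\Phi(T_y)\big)(z).
\]
The right side is finite, and it vanishes for all but finitely many $z$. So $H(G_+,I)$ is an associative algebra with unit $T_1$, and $\Phi$ extends linearly to an algebra homomorphism $H(G_+,I)\to\HH_+$.

\subsubsection{Step 3: Injectivity}
We have $\Phi(T_x)(x)\ge1$. By Proposition \ref{iwasawa}, $\Phi(T_x)(z)=0$ unless $x\preceq z$. So if $f=\sum c_xT_x$ is nonzero, then $\Phi(f)$ is nonzero at any $x$ that is minimal among those with $c_x\ne0$.

\subsubsection{Step 4: Surjectivity}
The image of $\Phi$ is a subalgebra containing $H_W$ and all $e^{\mv}$ with $\mv$ dominant. Fix $\lv\in\Lv_+$. We show by induction on $\hgt(\lv-\mv)$ that the image contains $e^{\mv}$ for every $\mv\in\Omega_{\lv}$. If $\mv$ is not dominant, choose $a$ with $n=-\la a,\mv\ra>0$. Then \eqref{bern} reads
\[
e^{\mv}T_a=T_a\,e^{\mv+n\av}-(q-1)\big(e^{\mv+\av}+\dots+e^{\mv+n\av}\big).
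\]
The right side lies in the image by (W4) and induction, and $T_a$ is invertible in $H_W$. So $e^{\mv}$ lies in the image. Since every element of $X$ lies in some $\Omega_{\lv}$, the theorem is proved. \qed

\section{Spherical Theory}\label{sec-sph}

Fix $\lv\in\Lv_+$. We prove Theorem \ref{thm-mac} by comparing both sides with the series
\begin{equation}\label{P}
P_{\lv}=\sum_{w\in W^{\lv}}D_we^{\lv}.
\end{equation}

\subsection{Iwahori Pieces}

\subsubsection{}\label{pieces}
Put $f_{\mv}=\one_{I\pi^{\mv}K}$. The cardinality in \eqref{satake} is the number of $u\in U_\OO\backslash U$ with $u\pi^{\mv}\in K\pi^{\lv}K$, which is $\Phi(h_{\lv})(\pi^{\mv})$. Also $\one_{U\pi^{\mv}K}$ corresponds to $q^{\la\rho,\mv\ra}e^{\mv}$ under the identification of \S\ref{module}. So \eqref{KlK} gives
\begin{equation}\label{split}
S(h_{\lv})=\Phi(h_{\lv})=\sum_{w\in W^{\lv}}\Phi(f_{w\lv}),
\end{equation}
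where for the moment the coefficients lie in $[0,\infty]$.

\begin{nprop}
For $w\in W^{\lv}$ we have $\Phi(f_{w\lv})=q^{\la\rho,\lv\ra}\,D_we^{\lv}\big|_{t=q^{-1}}$.
\end{nprop}

\begin{proof}
The case $w=1$ is Lemma \ref{basic}. Since $f_{w\lv}\le T_w\star f_{\lv}$, every $f_{w\lv}$ is $\Phi$-finite. Let $\mv\in W\lv$ satisfy $\la a,\mv\ra>0$. We claim that
\[
T_a\star f_{s_a\mv}=f_{\mv}.
\]
By Lemma \ref{imlem}, the left side is supported on $I\pi^{\mv}K\sqcup I\pi^{s_a\mv}K$. We evaluate it by \eqref{Ta} and the same lemma.

For $z=\pi^{s_a\mv}$ we have $z^{-1}x_a(\OO)z\subset I$. So every $\dot s_ax_a(r)z$ lies in $I\pi^{\mv}K$, and the value at $z$ is $0$. For $z=\pi^{\mv}$ this inclusion fails. So $\dot s_ax_a(r)z$ lies in $I\pi^{s_a\mv}K$ only for $r\in\pi\OO$, and the value at $z$ is $1$. This proves the claim.

Proposition \ref{key} now gives $\Phi(f_{s_a\mv})=T_a^{-1}\cdot\Phi(f_{\mv})$. We conclude by (W2) and \S\ref{poly}.
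\end{proof}

\subsection{A Length Estimate}

\subsubsection{}\label{estimate}
By (W4), each $D_we^{\lv}$ is an element of $\ZZ[t][\Lv]$ supported on $\Omega_{\lv}$.

\begin{nprop}
If $w\in W^{\lv}$ and $e^{\mv}$ occurs in $D_we^{\lv}$, then $\ell(w)\le2\hgt(\lv-\mv)$.
\end{nprop}

\begin{proof}
For a real coroot $\bv$ of either sign, $\sfb(\bv)$ and $\sfc(\bv)$ have expansions in $\cQ$. For $\bv>0$ we have
\[
\sfb(\bv)=(1-t)\frac{e^{-\bv}}{1-e^{-\bv}}\in e^{-\bv}\cQ.
\]
We claim that, for every $w\in W$, the operator $D_w$ is a finite sum of terms $g\,[\tau w]$ of the following kind: $\tau\in W$, and $g$ is a product of such factors whose expansion involves only monomials $e^{-\bv}$ with $2\hgt\bv\ge\ell(\tau)$.

This is clear for $w=1$. Suppose $\ell(ws_a)>\ell(w)$, and put $b=wa>0$. Then $D_{ws_a}=D_wD_a$, and \eqref{DL} gives
\[
g\,[\tau w]\,D_a=g\,\sfc(-\tau b^\vee)\,[\tau\cdot ws_a]+g\,\sfb(\tau b^\vee)\,[\tau s_b\cdot ws_a].
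\]
The first term is of the required kind. If $\tau b<0$, so is the second, because $\ell(\tau s_b)<\ell(\tau)$ by (W3). If $\tau b>0$, then (W3) gives
\[
\ell(\tau s_b)=\ell(s_{\tau b}\tau)\le\ell(\tau)+2\hgt(\tau b^\vee),
\]
and this increase is paid for by the factor $\sfb(\tau b^\vee)\in e^{-\tau b^\vee}\cQ$. The claim follows.

Now let $w\in W^{\lv}$, and suppose that $e^{\mv}$ occurs in $D_we^{\lv}$. By the claim, $\mv=\tau w\lv-\bv$ with $\ell(\tau)\le2\hgt\bv$. Choose $\sigma\in W^{\lv}$ with $\sigma\lv=\tau w\lv$. Then $\tau^{-1}\sigma\in wW_{\lv}$, and so by (W2),
\[
\ell(w)\le\ell(\tau)+\ell(\sigma)\le2\hgt\bv+\hgt(\lv-\sigma\lv)\le2\hgt(\lv-\mv).\qedhere
\]
\end{proof}

Each $e^{\mv}$ therefore occurs in only finitely many terms of \eqref{P}. Combining this with \eqref{split} and Proposition \ref{pieces}, we obtain the following.

\begin{ncor}
The series $P_{\lv}$ is supported on $\Omega_{\lv}$ and has coefficients in $\ZZ[t]$. The coefficients of $S(h_{\lv})$ are finite, and $S(h_{\lv})=q^{\la\rho,\lv\ra}P_{\lv}\big|_{t=q^{-1}}$.
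\end{ncor}

\subsection{Proof of Theorem \ref{thm-mac}}\label{symm}

By Corollary \ref{estimate}, it remains to show that $P_{\lv}=t^{\la\rho,\lv\ra}H_{\lv}/H_0$.

\subsubsection{Step 1: Invariance}
By (W1) and \S\ref{poly}, we have $D_we^{\lv}=t^{\ell(w)}e^{\lv}$ for $w\in W_{\lv}$. Hence, for each $a$,
\[
W_{\lv}(t)\,P_{\lv}=\sum_{w\in W}D_we^{\lv}=\sum_{\ell(s_aw)>\ell(w)}(1+D_a)D_we^{\lv}.
\]
Each monomial $t^ke^{\mv}$ occurs in only finitely many terms of these sums. Every term on the right is $s_a$-invariant, by \eqref{DL2}. So $P_{\lv}$ is $W$-invariant.

\subsubsection{Step 2: A symmetrizer}
Let $\fm\subset\cQ$ be the ideal generated by $t$ and the $e^{-\av}$. For $\bv>0$ we have
\[
\sfc(\bv)\in1+e^{-\bv}\cQ,\qquad \sfc(-\bv)=\frac{t-e^{-\bv}}{1-e^{-\bv}}\in\fm.
\]
As $w$ makes exactly $\ell(w)$ positive coroots negative, the product $\Delta^w$ converges and lies in $\fm^{\ell(w)}$. In particular $\sum_w\Delta^w\in1+\fm$, so $H_0$ is a unit of $\cQ$.

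Let $\phi$ be a series with coefficients in $\ZZ[[t]]$ that is supported on $\Omega_{\lv}$. Every $w(\phi)$ lies in $e^{\lv}\cQ$, so the sum
\[
\Sigma(\phi)=\sum_{w\in W}\Delta^w\,w(\phi)
\]
converges $\fm$-adically in $e^{\lv}\cQ$. We claim that if $\phi$ has finite support, then
\begin{equation}\label{SigmaD}
\Sigma(D_a\phi)=t\,\Sigma(\phi).
\end{equation}
Since $s_a$ permutes the positive coroots other than $\av$, we have $\Delta^w=\Gamma_w\,\sfc(w\av)$ and $\Delta^{ws_a}=\Gamma_w\,\sfc(-w\av)$ with the same factor $\Gamma_w$. By the second identity in \eqref{DL2}, the terms of $\Sigma(\phi)$ indexed by $w$ and $ws_a$ add up to $\Gamma_w\cdot w\big((1+D_a)\phi\big)$. The first identity in \eqref{DL2} then gives \eqref{SigmaD}.

\subsubsection{Step 3: Conclusion}
Using Step 1 and then \eqref{SigmaD}, we compute
\[
P_{\lv}\sum_{w\in W}\Delta^w=\Sigma(P_{\lv})=\sum_{\sigma\in W^{\lv}}\Sigma(D_\sigma e^{\lv})=W^{\lv}(t)\,\Sigma(e^{\lv}).
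\]
The middle equality interchanges two sums, and we justify it modulo $e^{\lv}\fm^k$ for each $k$. Only the finitely many $w$ with $\ell(w)<k$ contribute. For each of them, Proposition \ref{estimate} shows that $w(D_\sigma e^{\lv})\in e^{\lv}\fm^k$ for all but finitely many $\sigma$. So the double sum is finite modulo $e^{\lv}\fm^k$.

Finally $W^{\lv}(t)=W(t)/W_{\lv}(t)$ by (W1), and therefore
\[
P_{\lv}=\frac{W_{\lv}(t)^{-1}\sum_w\Delta^we^{w\lv}}{W(t)^{-1}\sum_w\Delta^w}=t^{\la\rho,\lv\ra}\,\frac{H_{\lv}}{H_0}.
\]
This proves the theorem. \qed

\appendix

\section{The Cartan Semigroup}\label{app}

We prove the first equality of Proposition \ref{cartan}. The homomorphism $|\eta|$ vanishes on $K$ and $U$, and it sends $\pi^{\mv}$ to the level of $\mv$. We have $G_+=K\pi^{\ZZ\cc}\cup\{g\mid|\eta|(g)>0\}$. By the description of $X$ in \S\ref{roots}, it suffices to show that every $g$ with $|\eta|(g)>0$ lies in some $K\pi^{\mv}K$. Indeed, $\mv$ then has positive level and so is conjugate to a dominant coweight.

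\subsection{Bounded Elements}\label{bounded}

Let $\|\cdot\|$ be the $K$-invariant norm on $V_\K$ with unit ball $V_\OO$, normalized so that $|\pi|=q^{-1}$.

\begin{nlem}[cf.\ \cite{gar95}]
If $|\eta|(g)>0$, then $g^{-1}$ is a bounded operator on $V_\K$.
\end{nlem}

\begin{proof}
For $\xv\in\Lv\otimes\mathbb{Q}$, put $\|v\|_{\xv}=\max_\nu q^{\la\nu,\xv\ra}\|v(\nu)\|$, where $v(\nu)$ is the component of weight $\nu$. For $\xv\in\Lv$ this equals $\|\pi^{-\xv}v\|$. These norms have two properties.
\begin{enumerate}
\item If $\xv_2$ has larger level than $\xv_1$, then $\|\cdot\|_{\xv_2}\le c\,\|\cdot\|_{\xv_1}$ for some constant $c$. Indeed, $\xv_2-\xv_1$ is $W$-conjugate to a dominant element. The weights of $V_\K$ form a $W$-stable set bounded above by $\rho$, so $\la\nu,\xv_2-\xv_1\ra$ is bounded above.
\item If $|r|\,q^{\la b,\xv\ra}\le1$, then $x_b(r)$ does not increase $\|\cdot\|_{\xv}$, by (G4). Since $b$ is not proportional to $\delta$, there are such $\xv$ of any given rational level.
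\end{enumerate}
Write $g=u\pi^{\mv}k$ with $k\in K$ and $u^{-1}=x_{b_n}(r_n)\cdots x_{b_1}(r_1)$. Then $\|g^{-1}v\|=\|u^{-1}v\|_{\mv}$, and $\mv$ has positive level. Choose $\xv_i$ adapted to $x_{b_i}(r_i)$ as in (2), in such a way that the levels of $0,\xv_1,\dots,\xv_n,\mv$ strictly increase. Applying (1) and (2) alternately bounds $\|u^{-1}v\|_{\mv}$ by a constant times $\|v\|$.
\end{proof}

\subsection{Proof of Proposition \ref{cartan}}

Let $|\eta|(g)>0$. If $g'\in KgK\cap U\pi^{\mv}K$, then $q^{\la\rho,\mv\ra}=\|g'^{-1}v_\rho\|$ is at most the operator norm of $g^{-1}$. By Lemma \ref{bounded}, we may therefore choose $u\pi^{\mv}\in KgK$, with $u\in U$, so that $\la\rho,\mv\ra$ is maximal.

The element $\theta(u)^{-1}\in U^-$ lies in some $U\pi^{\xv}K$, and $\xv\ge0$ by Lemma \ref{integral}. Then $u\in K\pi^{\xv}U^-$, so $KgK$ meets $U^-\pi^{\xv+\mv}$. By Lemma \ref{order}, it meets some $U\pi^{\nv}K$ with $\nv\ge\xv+\mv$. Maximality forces $\xv=0$. Lemma \ref{integral} now gives $u\in K$, and hence $g\in K\pi^{\mv}K$. \qed

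\end{document}
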